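\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\noindent\textbf{\Large The b-boundary of Schwarzschild space-time and of big bang cosmologies}

\begin{quote}\small
Schmidt's b-boundary is computed for the maximally extended Schwarzschild space-time and for a class of cosmologies without symmetry. For Schwarzschild space-time it is proved to be a single point, which answers a question of St\aa hl. This is a global effect. The part of the black hole near $r=0$, taken by itself, has a line of singular boundary points, and the boundary of the two-dimensional Kruskal plane consists of two lines of Hausdorff dimension $4/3$. Distances near a spacelike singularity are bounded in terms of the lapse and second fundamental form alone. It follows that the big bang is one point for the stable, near-Kasner solutions of the Einstein-scalar field equations in four dimensions, and for every expanding Robertson-Walker universe whose scale factor leaves zero with infinite slope. The flat universes with $a(t)=t^{\alpha}$, $\alpha\geq1$, are shown to have exactly two boundary points.
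\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{1. Introduction}

The generalized affine length of a curve $\gamma$ in a space-time $(M,g)$ is
\begin{equation}\label{length}
\int|\gamma'|_e\,ds,\qquad |X|_e^2=g(X,X)+2g(X,e)^2,
\end{equation}
where $e$ is a unit timelike vector field parallel along $\gamma$. Schmidt \cite{Schmidt} extended Eq.~\eqref{length} to a Riemannian metric on the frame bundle. From its Cauchy completion he obtained a space $\overline M=M\cup\partial M$ in which every curve of finite length has an endpoint. The set $\partial M$ is the \emph{b-boundary}, and it is the definition of singular points adopted by Hawking and Ellis \cite{HE}.

The b-boundary is difficult to compute, and what is known comes largely from two-dimensional sections. Bosshard \cite{Bosshard} found that some points of the big bang of the closed Friedmann model coincide with points of its big crunch. Johnson \cite{Johnson} showed that $\overline M$ is not Hausdorff for the Friedmann and Schwarzschild solutions. Clarke \cite{Clarke,ClarkeBook} related this behavior to the collapse of the fibres of the frame bundle over $\partial M$. St\aa hl \cite{Stahl1} proved that the fibres collapse under conditions on the curvature tensor, its inverse and its derivative, and verified those conditions for several exact solutions.

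These results are often summarized by saying that the b-boundary of the Friedmann or Schwarzschild solution is one point (see, e.g., \cite{Heller}). However, the collapse of each fibre does not decide whether different boundary points coincide. St\aa hl recorded that it was unknown whether the b-boundary of Schwarzschild space-time has dimension $0$ or $1$ \cite[Sect.~8]{Stahl2}, and that this was unknown even for the two-dimensional Schwarzschild metric \cite[Sect.~7]{Stahl3}. We know of no later resolution.

In this paper we answer both questions. The b-boundary of the four-dimensional Kruskal space-time is exactly one point. In two dimensions it is a pair of lines, on each of which the distance $d$ obeys
\begin{equation}\label{introholder}
C^{-1}|x-y|^{3/4}\leq d(x,y)\leq C|x-y|^{3/4}\qquad(|x-y|\leq1),
\end{equation}
where $x$ and $y$ are values of Schwarzschild time. We also show that the four-dimensional region $r<m$ of the black hole has a line of singular boundary points. Thus no argument confined to a neighborhood of the singularity can give the one-point result. Our proof uses light rays that travel from the white hole to the black hole.

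The local part of the analysis requires neither symmetry nor a hypothesis on the curvature. If a spacelike slice has invertible second fundamental form $K$, then a moving observer can be brought to rest by parallel transport over a distance comparable to $\|K^{-1}\|$, which is the Hubble radius in an isotropic model. This observation replaces the holonomy estimates of \cite{Clarke,Stahl1}. It applies to the stable big bangs of Fournodavlos, Rodnianski and Speck \cite{FRS}, so the reduction of the big bang to one point holds for an open set of initial data.

Sect.~2 contains definitions and two lemmas on parallel transport. Sect.~3 gives the distance bounds near a general spacelike singularity, and Sect.~4 treats Schwarzschild space-time. In Sect.~5 we compute the boundaries of particular cosmologies, and Sect.~6 discusses the results.

\section*{2. Definitions and parallel observers}

Throughout, $(M,g)$ is a smooth, connected, oriented and time-oriented Lorentzian manifold of dimension $n+1\geq2$, with signature $(-,+,\dots,+)$. Let $\cP$ be the bundle of oriented, time-oriented orthonormal frames, with structure group $\mathcal L=SO_0(1,n)$. Schmidt's metric on $\cP$ is $|\theta|^2+|\omega|^2$, where $\theta$ is the canonical form, $\omega$ is the connection form, and the norms are Euclidean. Each element of $\mathcal L$ acts by a Lipschitz map, so the action extends to the Cauchy completion $\overline\cP$. By definition,
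\begin{equation}
\overline M=\overline\cP/\mathcal L,\qquad \partial M=\overline M\setminus M .
\end{equation}
A change of the Euclidean norms, or a constant rescaling of $g$, gives a uniformly equivalent metric and the same $\overline M$.

Following Sachs \cite{Sachs}, we first divide by the compact group $SO(n)$, which acts by isometries. The quotient $\cO=\cP/SO(n)$ is the bundle of \emph{observers}, i.e., of future-directed unit timelike vectors. An observer field $e(s)$ along a curve $\gamma(s)$ is a curve in $\cO$, with speed
\begin{equation}\label{speed}
\big(|\gamma'|_e^2+g(\nabla_{\gamma'}e,\nabla_{\gamma'}e)\big)^{1/2}.
\end{equation}
For parallel fields this gives Eq.~\eqref{length}. We write $d$ for the distance on $\cO$ and on its completion $\overline\cO=\overline\cP/SO(n)$. We put $\partial\cO=\overline\cO\setminus\cO$, and let $\pi:\overline\cO\to\overline M$ be the quotient map. Every point of $\overline\cO$ is the endpoint of a curve of finite length in $\cO$. Isometries of $M$ that preserve both orientations act isometrically on $\overline\cO$.

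The norm $|\cdot|_e$ extends to all tensors. If $e$ and $\nu$ are observers at the same point and $\Lambda=-g(e,\nu)=\cosh\lambda$ with $\lambda\geq0$, then for vectors $X$,
\begin{equation}\label{compare}
|X|_e\leq \exp(\lambda)\,|X|_\nu\leq2\Lambda|X|_\nu .
\end{equation}

Two parallel frames along a curve differ by a constant element of $\mathcal L$. Therefore, if one parallel observer field along the curve has finite length, then all of them do, and their endpoints make up exactly one fibre of $\pi$.

\begin{definition}
A point $\zeta\in\overline\cO$ is \emph{degenerate} if $\pi^{-1}(\pi(\zeta))=\{\zeta\}$.
\end{definition}

No point of $\cO$ is degenerate. A closed set of degenerate points is mapped homeomorphically into $\overline M$, since $\pi$ is a quotient map. For $n\geq2$, degeneracy asks less than the total degeneracy of \cite{Stahl1}, because it ignores spatial rotations.

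The first lemma is the standard use of null geodesics in this subject \cite{Bosshard,Johnson,ClarkeBook}.

\begin{lemma}\label{null}
Let $\gamma$ be a null geodesic of finite affine length. Suppose that all parallel observer fields along $\gamma$ converge to $\zeta$ at one end. Then every neighborhood of $\pi(\zeta)$ contains $\gamma$. If they also all converge to $\zeta'$ at the other end, then $\zeta=\zeta'$.
\end{lemma}

\begin{proof}
For parallel $e$, the speed $|\gamma'|_e=\sqrt2\,|g(\gamma',e)|$ is constant. It can be made arbitrarily small by boosting $e$ in the direction of $\gamma$. Hence every ball about $\zeta$ contains $\zeta'$, and contains an observer at each point of $\gamma$.
\end{proof}

For a spacelike hypersurface with future unit normal $\nu$, we write $KX=\nabla_X\nu$, and we put $\Lambda(e)=-g(e,\nu)$.

\begin{lemma}\label{rest}
Let $S$ be a complete spacelike hypersurface on which $K$ is invertible and $\|K^{-1}\|\leq\kappa$. Let $e$ be an observer at $p\in S$ with $\Lambda(e)=\cosh\lambda$, $\lambda\geq0$. Then there is a point $p'\in S$, at intrinsic distance at most $\kappa\lambda$ from $p$, such that
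\begin{equation}
d(e,\nu(p'))\leq2\kappa\Lambda(e).
\end{equation}
\end{lemma}

\begin{proof}
Write $e=\cosh\lambda\,\nu+\sinh\lambda\,w$, where $w$ is a unit vector tangent to $S$. Let $D$ be the Levi-Civita connection of $S$, and solve
\begin{equation}
\gamma'=K^{-1}w,\qquad D_{\gamma'}w=0,\qquad\gamma(0)=p.
\end{equation}
The speed of $\gamma$ in $S$ is at most $\kappa$, so the solution exists for all $s$. We have $\nabla_{\gamma'}\nu=w$ and $\nabla_{\gamma'}w=g(K\gamma',w)\nu=\nu$. Consequently
\[
e(s)=\cosh(\lambda-s)\,\nu+\sinh(\lambda-s)\,w
\]
is parallel, and $e(\lambda)=\nu$. By Eq.~\eqref{compare}, its length is at most $\kappa\int_0^\lambda\exp(\lambda-s)\,ds\leq2\kappa\Lambda(e)$. Take $p'=\gamma(\lambda)$.
\end{proof}

\section*{3. Singularities without symmetry}

Consider a region $(0,T]\times\Sigma$ of $M$ on which
\begin{equation}\label{metric}
g=-N^2dt^2+g_t .
\end{equation}
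Here $\Sigma$ is connected, $g_T$ is complete, and $\partial_t$ is future-directed. Let $\nu=\partial_t/N$, let $K$ be the second fundamental form of the slices $\Sigma_t$, and let $\nabla N$ denote the gradient of $N$ within a slice. Then $\partial_tg_t=2Ng_t(K\cdot,\cdot)$ and $\nabla_{\partial_t}\nu=\nabla N$. We write $D_t$ for the distance function of $g_t$.

\begin{definition}\label{end}
The region is a \emph{past singular end} if there are a constant $N_0$ and a smooth positive function $a(t)$, with $H=\dot a/a$, such that:
\begin{enumerate}
\item[(i)] $N_0^{-1}\leq N\leq N_0$ and $\int_0^T\sup_{\Sigma_t}|\nabla N|\,dt<\infty$;
\item[(ii)] $N\|K\|\leq H$;
\item[(iii)] $K$ is invertible, and $\kappa(t)=\sup_{\Sigma_t}\|K^{-1}\|$ is finite and satisfies $\kappa(t)/a(t)\to0$ as $t\to0$.
\end{enumerate}
A \emph{future singular end} is defined by reversing the time orientation.
\end{definition}

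Condition (ii) gives
\begin{equation}\label{scale}
\frac{a(t)}{a(T)}\,D_T\leq D_t\leq\frac{a(T)}{a(t)}\,D_T ,
\end{equation}
so every slice is complete. Since $1\leq\|K\|\,\|K^{-1}\|\leq N_0H\kappa$, condition (iii) forces $\dot a\to\infty$. Hence, as $t\to0$,
\begin{equation}\label{small}
\kappa(t)\to0,\qquad t/a(t)\to0 .
\end{equation}
If $e$ is parallel along a curve $(t(s),x(s))$, then $d\Lambda/ds=-g(e,\,t'\nabla N+Kx')$, and therefore
\begin{equation}\label{boost}
\Big|\frac{d}{ds}\log\Lambda\Big|\leq|\nabla N|\,|t'|+\|K\|\,|x'|_{g_t}.
\end{equation}
Below, $C$ denotes a constant that may change from line to line.

\begin{theorem}\label{general}
In a past singular end, the limit $\zeta(x)=\lim_{t\to0}\nu(t,x)$ exists in $\overline\cO$, is degenerate, and depends continuously on $x\in\Sigma$. Moreover:
\begin{enumerate}
\item[(a)] $d(e,\zeta(x))\leq Ct\Lambda(e)$ for every observer $e$ at $(t,x)$.
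\item[(b)] If $e(t)$ is parallel along a causal curve $(t,x(t))$, $0<t\leq t_0$, then $d(e(t),\zeta(x(t)))\to0$ as $t\to0$.
\item[(c)] For an observer $e$ on $\Sigma_t$, let $s(e)$ be the proper time back to $t=0$ along the geodesic with tangent $e$. Then $d(e,\zeta(\Sigma))\leq s(e)\leq N_0t$.
\item[(d)] For all $x,y\in\Sigma$ and $0<t\leq T$,
\begin{equation}\label{identify}
d(\zeta(x),\zeta(y))\leq C\big[t+(1+tH(t))\,D_t(x,y)\big].
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
The curve $t\mapsto\nu(t,x)$ has speed $(N^2+|\nabla N|^2)^{1/2}$ in $\cO$. By (i) it converges uniformly in $x$, so $\zeta$ exists and is continuous.

Let $e(t)$ be parallel along the line $t\mapsto(t,x)$. By Eq.~\eqref{boost} and (i), $\Lambda$ changes along this line by at most a fixed factor. The part of $e(\cdot)$ below time $t$ therefore has length at most $Ct\Lambda(e(t))$. By Lemma \ref{rest}, there are points $x_t$ with
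\[
d(e(t),\nu(t,x_t))=O(\kappa(t)),\qquad D_t(x,x_t)=O(\kappa(t)).
\]
By Eq.~\eqref{scale}, $D_T(x,x_t)=O(\kappa/a)\to0$. The uniform convergence of $\nu$ and the continuity of $\zeta$ now give $e(t)\to\zeta(x)$. All parallel fields along the line thus have the same endpoint, so $\zeta(x)$ is degenerate. The length bound proves (a).

Along a causal curve, $|\dot x|_{g_t}\leq N$. Eq.~\eqref{boost} and (ii) give $|d\log\Lambda/dt|\leq|\nabla N|+H$. Hence $a\Lambda$ stays bounded as $t\to0$, and (b) follows from (a) and Eq.~\eqref{small}.

A past-directed causal geodesic can be continued until $t\to0$, because $g_T$ is complete. The unit tangent of a timelike geodesic is a parallel observer field whose length is the proper time $\int N\,dt/\Lambda$. Thus (b) implies (c).

For (d), divide a minimizing geodesic of $\Sigma_t$ from $x$ to $y$ into at most $1+HD_t(x,y)$ arcs, each of length at most $1/H$. Consider one arc, with length $l$ and endpoints $x',x''$. Transport $\nu(t,x')$ along it by space-time parallel transport. By Eq.~\eqref{boost}, $\Lambda\leq\exp N_0$ on the arc. Applying (a) at both endpoints gives $d(\zeta(x'),\zeta(x''))\leq C(t+l)$. Summing over the arcs gives Eq.~\eqref{identify}.
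\end{proof}

\begin{corollary}\label{compact}
Suppose that a past singular end has compact slices and that
\begin{equation}\label{shrink}
\liminf_{t\to0}\,(1+tH(t))\operatorname{diam}\Sigma_t=0 .
\end{equation}
Then $\zeta(x)$ is a constant $\zeta$. Let $(0,T']\times\Sigma$, $T'\geq T$, be a region of $M$ on which Eq.~\eqref{metric} holds. Every sequence of observers in this region with no convergent subsequence in $\cO$ converges to $\zeta$. In particular, every neighborhood of $\pi(\zeta)$ contains the region.
\end{corollary}

\begin{proof}
Eq.~\eqref{identify} shows that $\zeta$ is constant. Let $e_j$ be such a sequence, at times $t_j$. It suffices to treat two cases. If $t_j\to0$, apply Theorem \ref{general}c. If $t_j\geq t_*>0$, then $\Lambda(e_j)\to\infty$. Fix $0<\delta<\min(t_*,T)$. By Eq.~\eqref{boost}, $\Lambda$ changes by a bounded factor along causal curves in the compact set $[\delta,T']\times\Sigma$. The geodesic with tangent $e_j$ therefore reaches $\Sigma_\delta$ in a proper time that tends to zero. Hence $\limsup d(e_j,\zeta)\leq N_0\delta$, and $\delta$ is arbitrary. For the last statement, take observers at a fixed point with $\Lambda\to\infty$.
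\end{proof}

\begin{corollary}\label{twoends}
Let $M=(t_-,t_+)\times\Sigma$, with $\Sigma$ compact and $g$ of the form \eqref{metric}. Suppose that the two ends are past and future singular ends, each satisfying Eq.~\eqref{shrink}. Then $\overline\cO$ is the one-point compactification of $\cO$, and $\partial M$ is one point.
\end{corollary}

\begin{proof}
Corollary \ref{compact} gives a point $\zeta^-$ or $\zeta^+$ for each end. Observers at a fixed point with $\Lambda\to\infty$ converge to both, so $\zeta^-=\zeta^+$. Every sequence in $\cO$ has a subsequence that converges either in $\cO$ or to this point.
\end{proof}

\section*{4. Schwarzschild space-time}

We use units in which $2m=1$, and put $f=1-1/r$. The Kruskal plane $\cB$ is the set $UV<1$ with metric
\begin{equation}
g_\cB=-\frac{4\exp(-r)}{r}\,dU\,dV,\qquad UV=(1-r)\exp r .
\end{equation}
The Kruskal space-time is $M=\cB\times S^2$, with $g=g_\cB+r^2d\Omega^2$. Schwarzschild time is $x=\log|V/U|$, and the Killing field $\partial_x$ extends as $\xi=\frac12(V\partial_V-U\partial_U)$.

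In the white hole, $U,V<0$, let $\tau=\int_0^r|f|^{-1/2}dr$ and $A=|f|^{1/2}$. Then
\begin{equation}\label{interior}
g=-d\tau^2+A^2dx^2+r^2d\Omega^2 .
\end{equation}
As $\tau\to0$, $r$ is comparable to $\tau^{2/3}$, $A$ is comparable to $\tau^{-1/3}$, and the eigenvalues of $\tau K$ tend to $-\frac13,\frac23,\frac23$. For small $T$, the region $\tau\leq T$ is therefore a past singular end, with $a=\tau^{3/4}$. In the same way, the black hole, $U,V>0$, contains a future singular end. Both statements also hold in $\cB$.

By Eq.~\eqref{identify}, the limit points do not depend on the angular coordinates, since the spheres have diameter $\pi r\to0$. We denote them by $\zeta^-(x)$ for the white hole and $\zeta^+(x)$ for the black hole. Taking $\tau=T|x-y|^{3/4}$ in Eq.~\eqref{identify} gives
\begin{equation}\label{upper}
d(\zeta^\pm(x),\zeta^\pm(y))\leq C|x-y|^{3/4}\qquad(|x-y|\leq1).
\end{equation}

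We must next exclude boundary points that come from unbounded boosts away from $r=0$. For this we use the closed conformal Killing-Yano tensor of the Schwarzschild metric (see \cite{FKK}).

\begin{lemma}\label{complete}
For both $M$ and $\cB$, the set $\partial\cO$ is the closure of $\zeta^-(\R)\cup\zeta^+(\R)$.
\end{lemma}

\begin{proof}
By Theorem \ref{general}c, it suffices to show that a curve $e(s)$ of finite length, along which $r\geq r_0>0$, converges in $\cO$.

Let $\epsilon$ be the area form of $\cB$, with the sign for which $\xi^\flat=\iota_{\nabla r}\epsilon$, and let $h=r\epsilon$. On $\cB$ we have $\operatorname{Hess}r=g_\cB/(2r^2)$. For $X$ tangent to a sphere and $Y$ a vector field on $\cB$, we have $\nabla_XY=(Yr/r)X$. These two formulas give, for all $X$,
\begin{equation}\label{KY}
\nabla_Xh=X^\flat\wedge\xi^\flat,\qquad\nabla_X\xi^\flat=\frac{1}{2r^3}\,\iota_Xh .
\end{equation}
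Along a unit speed curve in $\cO$, every tensor field $Q$ satisfies $\frac{d}{ds}|Q|_e\leq|\nabla_{\gamma'}Q|_e+C|Q|_e$. The system \eqref{KY} is linear in $(h,\xi)$, with bounded coefficients when $r\geq r_0$. By Gronwall's inequality, $|h|_e$ and $|\xi|_e$ are bounded along the curve.

Write $e=e^U\partial_U+e^V\partial_V+e_S$, where $e_S$ is tangent to the sphere (and is zero in the case of $\cB$). Since
\[
g(\iota_eh,\iota_eh)=r^2(1+|e_S|^2),
\]
both $r$ and $|e_S|$ are bounded. The normalization $g(e,e)=-1$ then confines $e^Ue^V$ to a compact subset of $(0,\infty)$. For each $s$, move $e(s)$ by the flow of $\xi$ so that $e^U=e^V$. Now
\[
g(\xi,e)=-\frac{\exp(-r)}{r}\,(Ve^U-Ue^V),\qquad h(\xi,e)=\pm\exp(-r)\,(Ve^U+Ue^V)
\]
are bounded, and therefore so are $U$ and $V$.

Thus the curve lies in the union of the translates, under the flow of $\xi$, of a compact subset of $\cO$. The flow acts by isometries. Hence there is $\delta>0$ such that the closed $\delta$-ball in $\cO$ about every point of the curve is compact. A final segment of the curve lies in one of these balls, and so converges in $\cO$.
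\end{proof}

\begin{theorem}\label{kruskal}
The b-boundary of the four-dimensional Kruskal space-time consists of exactly one point. The only neighborhood of this point is $\overline M$.
\end{theorem}

\begin{proof}
An equatorial null geodesic with angular momentum $1$ and energy $E$ satisfies
\begin{equation}\label{radial}
\dot r^2=E^2-f/r^2,\qquad\dot x=E/f .
\end{equation}
The function $f/r^2$ has positive derivative on $(0,\frac32)$ and a maximum at $r=\frac32$. For $r_1\in(1,\frac32)$, take $E^2=f(r_1)/r_1^2$. Consider the geodesic whose turning point is at $r=r_1$, $x=0$, in the exterior region $U<0<V$. It begins at the white hole singularity, ends at the black hole singularity, and has finite affine length.

Inside the holes, causal curves satisfy $|dx/dr|\leq1/|f|$. Hence $x$ has a limit $c(r_1)$ at the future end. The same inequality, with continuous dependence of geodesics on their initial data, shows that $c$ is continuous. By time reflection, the limit of $x$ at the past end is $-c(r_1)$.

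The function $c$ is not constant. Indeed, $2\log V=x+\log|UV|$ is nondecreasing along the future half of the geodesic, and it tends to $c(r_1)$. When $r_1>\frac54$, the value of $x$ at $r=\frac54$ on this half is
\[
\int_{5/4}^{r_1}\frac{E\,dr}{f\sqrt{E^2-f/r^2}} ,
\]
which tends to infinity as $r_1\to\frac32$. The range of $c$ therefore contains an open interval $I$.

By Theorem \ref{general}b, all parallel observer fields along the geodesic converge to $\zeta^-(-c)$ in the past and to $\zeta^+(c)$ in the future. Lemma \ref{null}, applied to all translates of the geodesic by the flow of $\xi$, gives
\begin{equation}
\zeta^-(y)=\zeta^+(y+2c)\qquad\text{for all }y\in\R,\ c\in I .
\end{equation}
Thus $\zeta^+$ is locally constant, hence constant, and $\zeta^-=\zeta^+$. By Lemma \ref{complete}, $\partial\cO$ is one point, and so is $\partial M$.

Every point with $(U,V)\neq(0,0)$ lies on a radial null geodesic that reaches $r=0$ at a finite affine parameter. Every point with $U=V=0$ lies on a null geodesic \eqref{radial} with $E=0$, which also does so. Lemma \ref{null} now gives the last statement.
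\end{proof}

The next theorem shows that the identification of different values of $x$ cannot be obtained near $r=0$.

\begin{theorem}\label{local}
Let $M'$ be the region $r<\frac12$ of the four-dimensional black hole or white hole, regarded as a space-time in its own right. The points of $\partial M'$ that are limits of observers with $r\to0$ form a subspace homeomorphic to $\R$.
\end{theorem}

\begin{proof}
We work in the white hole, where $A\geq1$ and $\|K\|\leq C/\tau$ on $M'$. Let $\Psi(e)$ be the limit of $x$ at the singularity along the geodesic with tangent $e$. We show that $\Psi$ is Lipschitz on the observer bundle of $M'$.

Write $e=\Lambda\nu+v$, and split $v=(v_1,v_\perp)$ into components along $\R$ and $S^2$. The quantities $Av_1$ and $r|v_\perp|$ are conserved along geodesics. With tildes denoting values at time $\tilde\tau\leq\tau$, it follows that
\begin{equation}\label{Psi}
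\Psi(e)=x-\int_0^\tau\frac{v_1}{\sqrt{c_0^2+v_1^2+c_1^2|v_\perp|^2}}\,\frac{d\tilde\tau}{\tilde A},\qquad c_0=\frac{\tilde A}{A},\quad c_1=\frac{r\tilde A}{\tilde rA}.
\end{equation}
Both $c_0$ and $c_1$ are at least $1$, so the square root is at least $\Lambda$. The $v$-gradient of the first fraction in the integral therefore has norm at most $2c_1/\Lambda$. Consequently $\Psi$ is $C^1$ over each slice, with
\begin{equation}\label{gradv}
|\nabla_v\Psi|\leq\frac{2r}{A\Lambda}\int_0^\tau\frac{d\tilde\tau}{\tilde r}\leq\frac{C\tau}{\Lambda}.
\end{equation}
Since $\Psi$ is invariant under the geodesic flow, it is $C^1$ everywhere.

A unit tangent vector to $\cO$ at $e$ is a pair $(X,W)$, where $W$ is the covariant derivative of $e$ and $|X|_e^2+|W|_e^2=1$. By flow invariance, we may replace $X$ with $X'=X-be$, where $b=g(X,\nu)/g(e,\nu)$, without changing the derivative of $\Psi$. Since $|\nu|_e\leq\sqrt2\Lambda$, we have $|b|\leq\sqrt2$. The vector $X'$ is tangent to the slice, and $g(X',X')^{1/2}\leq|X'|_e\leq3$.

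The covariant derivative of $v$ within the slice is the spatial part of $W$ minus $\Lambda KX'$. By Eq.~\eqref{compare}, its norm is at most $C\Lambda(1+1/\tau)$. The slice is a Riemannian product, and $|dx(X')|\leq3/A$. Eq.~\eqref{gradv} now gives $|d\Psi|\leq C$.

On the normal observers, $\Psi(\nu)=x$. Hence $|x-y|\leq C\,d(\zeta^-(x),\zeta^-(y))$, with $d$ computed in $M'$. Together with Eq.~\eqref{upper}, which also holds in $M'$, this shows that $\zeta^-$ is a homeomorphism from $\R$ onto a closed set of degenerate points. By Theorem \ref{general}c, that set contains all limits of observers with $r\to0$.
\end{proof}

In two dimensions no null geodesic joins the two singularities, and the lines persist globally.

\begin{theorem}\label{plane}
The b-boundary of the Kruskal plane $\cB$ is homeomorphic to the disjoint union of two lines, parametrized by $\zeta^-$ and $\zeta^+$. On each line the distance satisfies Eq.~\eqref{introholder}, so the boundary has Hausdorff dimension $4/3$.
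\end{theorem}

\begin{proof}
Write an observer as $e=\frac12(k_1+k_2)$, where $k_1$ and $k_2$ are positive multiples of $\partial_U$ and $\partial_V$. Then $g(k_1,k_2)=-2$. Put $p=-k_1(r)$ and $q=-k_2(r)$. The signs of $p$ and $q$ are those of $V$ and $U$ respectively, and
\begin{equation}\label{pq}
pq=\frac1r-1,\qquad k_2(\log|V|)=\frac1p,\qquad k_1(\log|U|)=\frac1q .
\end{equation}
Along a unit speed curve in $\cO$, write $\gamma'=\alpha k_1+\beta k_2$ and $\nabla_{\gamma'}k_1=\sigma k_1$, so that $2\alpha^2+2\beta^2+\sigma^2=1$. The formula for $\operatorname{Hess}r$ gives
\begin{equation}\label{ode}
r'=-\alpha p-\beta q,\qquad p'=\frac{\beta}{r^2}+\sigma p,\qquad q'=\frac{\alpha}{r^2}-\sigma q .
\end{equation}

Let $\mu=\max(|p|,|q|)$, $\phi=r/\mu$, and $\mathcal W=\{\phi<\frac14\}$. On $\mathcal W$ we have $r\mu^2\geq\frac12$. For $r\leq\frac12$ this follows from Eq.~\eqref{pq}, and for $r\geq\frac12$ it follows from $\mu>4r$. Therefore, on $\mathcal W$,
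\begin{equation}\label{phi}
\mu^3\geq\frac{1}{2\phi}>2,\qquad|\phi'|\leq1+\frac{1}{r\mu^2}+\phi\leq4 .
\end{equation}
The sum $p+q$ does not vanish on $\mathcal W$, since $p=-q$ would give $\mu^2=1-1/r<1$. Let $\mathcal W^\pm$ be the part of $\mathcal W$ where $\pm(p+q)>0$.

The normal observers of Eq.~\eqref{interior} have $p=q=A$ in the black hole and $p=q=-A$ in the white hole. Along them $\phi\to0$ as $r\to0$. By Eq.~\eqref{phi}, a curve of length less than $\frac1{20}$ that starts with $\phi<\frac1{20}$ remains in $\mathcal W$. It follows that
\begin{equation}\label{apart}
d(\zeta^-(x),\zeta^+(y))\geq\tfrac1{20}\qquad\text{for all }x,y .
\end{equation}

Choose a smooth function $\chi$ on $\mathcal W^+$ that equals $1$ where $q\leq p/2$ and $0$ where $p\leq q/2$. In between, let it be a function of $q/p$, with value $\frac12$ at $p=q$. Define
\[
\Phi=2\chi\log V-2(1-\chi)\log U .
\]
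Where $\chi\neq0$ we have $p\geq\mu/2$, and where $\chi\neq1$ we have $q\geq\mu/2$. Thus $\Phi$ is well defined, and by Eq.~\eqref{pq},
\[
|\Phi'|\leq C/\mu+2|\chi'\log(UV)| .
\]
Where $\chi'\neq0$ we have $pq\geq\mu^2/2$, so that $r\mu^2\leq2$ and $r<\frac35$. There $|\log(UV)|=|r+\log(1-r)|\leq Cr^2$, while Eq.~\eqref{ode} gives $|\chi'|\leq C(1+1/(r^2\mu))$. Hence, on $\mathcal W^+$,
\begin{equation}\label{Phi}
|\Phi'|\leq C/\mu\leq C\phi^{1/3}.
\end{equation}

On the normal observers, $\Phi=x$. Suppose that $d(\zeta^+(x),\zeta^+(y))<l<\frac1{20}$. For small $\tau$, the observers $\nu(\tau,x)$ and $\nu(\tau,y)$ are joined by a curve of length less than $l$, along which $\phi\leq5l$. Eq.~\eqref{Phi} gives $|x-y|\leq Cl^{4/3}$. The same holds for $\zeta^-$ by time reflection.

With Eq.~\eqref{upper}, this proves Eq.~\eqref{introholder}, and shows that $\zeta^\pm$ are embeddings with closed images. The images are disjoint by Eq.~\eqref{apart}, and they exhaust $\partial\cO$ by Lemma \ref{complete}. All of their points are degenerate.
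\end{proof}

\begin{remark}
The bundles $\cO$ and $\cP$ coincide in two dimensions. In Theorem \ref{plane}, every boundary fibre of the frame bundle is therefore a single point, although the boundary is one-dimensional.
\end{remark}

\section*{5. Particular cosmologies}

\noindent\emph{Stable big bangs}

\medskip
The Kasner solutions of the Einstein-scalar field equations on $(0,\infty)\times\mathbb T^3$ have metric $-dt^2+\sum t^{2p_i}(dx^i)^2$, with $\sum p_i=1$. In this dimension, the subcriticality condition of \cite{FRS} says that all $p_i>0$, and hence that all $p_i<1$.

We use the following part of \cite[Theorem 6.1]{FRS}; the displayed bound is contained in the estimate for the low order norms there. Fix a subcritical Kasner solution. There is $q<1$ such that, for initial data at $t=1$ within a sufficiently small distance $\varepsilon$ of the Kasner data in a high order Sobolev norm, the past development is $(0,1]\times\mathbb T^3$. Its metric has the form \eqref{metric}, and in a suitable orthonormal frame,
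\begin{equation}\label{FRSbound}
|N-1|+t^q|\nabla N|+\|tK-\operatorname{diag}(p_1,p_2,p_3)\|\leq C\varepsilon .
\end{equation}
No symmetry of the data is required.

\begin{corollary}
For smooth data with $\varepsilon$ sufficiently small, all points of the b-boundary that are limits of frames in $(0,1]\times\mathbb T^3$ coincide. Every neighborhood of this point contains the entire past development.
\end{corollary}

\begin{proof}
By Eq.~\eqref{FRSbound}, condition (i) of Definition \ref{end} holds, and the eigenvalues of $tNK$ lie in an interval $[p_-,p_+]\subset(0,1)$. Conditions (ii) and (iii) hold with $a=t^{p_+}$, because $\kappa\leq Ct$. Also $\operatorname{diam}\Sigma_t\leq Ct^{p_-}$, which gives Eq.~\eqref{shrink}. Apply Corollary \ref{compact}.
\end{proof}

\noindent\emph{Robertson-Walker universes with a decelerating big bang}

\medskip
Let $g=-dt^2+a(t)^2g_\Sigma$, where $(\Sigma,g_\Sigma)$ is any complete, connected, oriented Riemannian manifold.

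\begin{theorem}\label{RW}
Let $M=(0,\infty)\times\Sigma$. Suppose that $\dot a>0$, and that $a\to0$ and $\dot a\to\infty$ as $t\to0$. Then $\partial M$ is exactly one point.
\end{theorem}

\begin{proof}
Here $N=1$, $K=H\,\mathrm{Id}$ and $\kappa/a=1/\dot a$. Every region $(0,T]\times\Sigma$ is thus a past singular end. The right side of Eq.~\eqref{identify} is $C[t+(a+t\dot a)\operatorname{dist}_\Sigma(x,y)]$. Since $\dot a$ is integrable at $0$, we have $\liminf_{t\to0}t\dot a=0$. Hence $\zeta$ is constant.

Along a timelike geodesic $a^2(\Lambda^2-1)$ is conserved, so $\Lambda$ does not decrease toward the past. Theorem \ref{general}c gives
\begin{equation}
d(e,\zeta)\leq t/\Lambda(e)\qquad\text{for every observer }e .
\end{equation}
Consider a unit speed curve of finite length in $\cO$ whose endpoint is not $\zeta$. On a final segment $\Lambda\leq Ct$, and Eq.~\eqref{compare} gives $|t'|\leq2\Lambda\leq Ct$. Thus $t$ stays in a compact subinterval of $(0,\infty)$, and $\Lambda$ and the speed in $\Sigma$ are bounded. The curve remains in a compact subset of $\cO$, so its endpoint is not in $\partial\cO$.
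\end{proof}

The theorem covers the ever-expanding models with dust or radiation, including those with a positive cosmological constant. If instead $\Sigma$ is compact, and $a\to0$ and $|\dot a|\to\infty$ at both ends of a finite time interval, then Corollary \ref{twoends} applies. This gives a proof of the commonly stated one-point result for the closed Friedmann models.

\bigskip
\noindent\emph{Flat coasting and inflationary universes}

\medskip
For $a=t^\alpha$ with $0<\alpha<1$, Theorem \ref{RW} gives one point. The answer changes at $\alpha=1$, so the hypothesis $\dot a\to\infty$ cannot be omitted.

\begin{theorem}\label{inflation}
Let $M=(0,\infty)\times\R^3$ be the flat Robertson-Walker universe with $a=t^\alpha$, $\alpha\geq1$. Then $\partial M$ consists of exactly two points. One is the endpoint of the comoving world lines, and the other is the endpoint of the null geodesics.
\end{theorem}

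\begin{proof}
Let $\gamma(t)=(t,x(t),0,0)$ be the null geodesic with $x=t^{1-\alpha}/(1-\alpha)$, or $x=\log t$ if $\alpha=1$. The vector fields
\[
L=a^{-1}\partial_t+a^{-2}\partial_1,\qquad\underline L=2a\,\partial_t-a^2L,\qquad J=a^{-1}\partial_2
\]
are parallel along $\gamma$. So are the observers $e_c=\frac12(cL+c^{-1}\underline L)$, $c>0$, for which $\Lambda=\frac12(c/a+a/c)$. Since $|L|_{e_c}=\sqrt2/c$ and the affine parameter is $\int a\,dt$, the field $e_c$ has an endpoint $\zeta_c$, with
\begin{equation}\label{zetac}
d(e_c(t),\zeta_c)\leq\sqrt2\,t\,a(t)/c .
\end{equation}
The points $\zeta_c$ depend continuously on $c$, and they all lie over one point of $\partial M$.

We claim that every orientation-preserving Euclidean motion $\varphi$ of $\R^3$ fixes $\zeta_c$. The function $F(\varphi)=d(\varphi\zeta_c,\zeta_c)$ is subadditive, and its zeros form a subgroup. Let $Y=(x^1-y)\partial_2-x^2\partial_1$, which generates the rotations of the $(x^1,x^2)$-plane about $(y,0)$. Along $\gamma$ we have $Y=a(x-y)J$. For a given $t$, choose $y=x(t)+1/\dot a(t)$. Then at $\gamma(t)$,
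\[
Y=-\frac{a}{\dot a}J,\qquad\nabla_LY=0,\qquad\nabla_{\partial_t}Y=-J,\qquad\nabla_{e_c}Y=-\frac acJ .
\]
By Eq.~\eqref{speed}, the orbit of $e_c(t)$ under the flow of $Y$ has the constant speed $(t^2/\alpha^2+a^2/c^2)^{1/2}$. This tends to zero with $t$. Also, $y$ equals $t^{1-\alpha}/(\alpha(1-\alpha))$, or $1+\log t$ if $\alpha=1$, so $y\to-\infty$ monotonically as $t\to0$. With Eq.~\eqref{zetac}, it follows that $F$ tends to zero on the rotations about $(y,0)$ as $y\to-\infty$.

Any translation along the $x^1$-axis is a product of two such half-turns with centers as far to the left as we wish. Hence these translations fix $\zeta_c$. Conjugating by them shows that $F$ does not depend on $y$, so all of the rotations fix $\zeta_c$. The same argument applies in every plane containing the $x^1$-axis. These rotations and translations generate the group, which proves the claim.

An observer $e$ at time $t$, with $\Lambda=\cosh\lambda$ and $\lambda\geq0$, is the image under a Euclidean motion of $e_c(t)$, where $c=a(t)\exp\lambda$. The claim and Eq.~\eqref{zetac} give
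\begin{equation}\label{near}
d(e,\zeta_c)\leq\sqrt2\,t,\qquad c=a\exp\lambda\leq2a\Lambda .
\end{equation}
Taking $\lambda=0$, we see that the comoving observers all have the same endpoint $\zeta_0=\lim_{c\to0}\zeta_c$.

The vector field $Z=a\partial_t$ satisfies $\nabla_XZ=\dot aX$. Put $\Pi(e)=-g(Z,e)=a\Lambda$. Since $\dot a\leq\alpha(1+a)$ and $a\leq\Pi$, along a unit speed curve in $\cO$ we have
\[
|\Pi'|\leq\dot a+\Pi\leq(1+\alpha)(1+\Pi).
\]
Thus $\Pi$ extends continuously to $\overline\cO$, and $\Pi(\zeta_c)=c/2$ for $c\geq0$.

On a curve of finite length, $\Pi$ and hence $t$ are bounded. If $t$ is also bounded away from zero, then $\Lambda$ is bounded and the curve stays in a compact subset of $\cO$. Every point of $\partial\cO$ is therefore a limit of observers with $t\to0$ and $\Pi$ bounded. By Eq.~\eqref{near},
\[
\partial\cO=\{\zeta_c:c\geq0\}.
\]
A parallel observer field along a comoving world line has constant $\Lambda$, so its endpoint has $\Pi=0$ and equals $\zeta_0$. Hence $\zeta_0$ is degenerate, and $\pi(\zeta_0)\neq\pi(\zeta_1)$. Finally, every null geodesic is an image of $\gamma$ under a Euclidean motion, and so ends at $\pi(\zeta_1)$.
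\end{proof}

\section*{6. Conclusions}

Theorems \ref{kruskal} and \ref{plane} settle the two forms of St\aa hl's question. The b-boundary of Schwarzschild space-time has dimension $0$, and that of its radial section has dimension $1$. In both cases, a finite length curve of observers can fail to converge only by approaching $r=0$. This follows from the linear system \eqref{KY}, which controls arbitrarily large boosts near the horizons, near the photon sphere and at infinity.

Two mechanisms identify boundary points. The first is local: by Eq.~\eqref{identify}, directions that contract at the singularity are collapsed. It requires no symmetry, and it reduces the stable big bangs of Sect.~5 to one point. The second is global, and acts through families of light rays with both ends on the singular set. Theorem \ref{local} shows that the first mechanism leaves the stretched direction of the Schwarzschild singularity intact. The b-boundary of a singularity therefore depends on the space-time far from it.

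Our method uses a spacelike foliation whose second fundamental form remains invertible. It does not cover the timelike singularities of the Reissner-Nordstr\"om and Kerr solutions, or oscillatory singularities in which an eigenvalue of $K$ changes sign infinitely often. We have not determined the b-boundary in those cases.

\begin{thebibliography}{99}

\bibitem{Schmidt} B. G. Schmidt, A new definition of singular points in general relativity, \emph{Gen. Rel. Grav.} \textbf{1} (1971), 269--280.

\bibitem{HE} S. W. Hawking and G. F. R. Ellis, \emph{The Large Scale Structure of Space-Time}, Cambridge University Press, 1973.

\bibitem{Bosshard} B. Bosshard, On the b-boundary of the closed Friedman-model, \emph{Commun. Math. Phys.} \textbf{46} (1976), 263--268.

\bibitem{Johnson} R. A. Johnson, The bundle boundary in some special cases, \emph{J. Math. Phys.} \textbf{18} (1977), 898--902.

\bibitem{Clarke} C. J. S. Clarke, The singular holonomy group, \emph{Commun. Math. Phys.} \textbf{58} (1978), 291--297.

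\bibitem{ClarkeBook} C. J. S. Clarke, \emph{The Analysis of Space-Time Singularities}, Cambridge University Press, 1993.

\bibitem{Stahl1} F. St\aa hl, Degeneracy of the b-boundary in general relativity, \emph{Commun. Math. Phys.} \textbf{208} (1999), 331--353.

\bibitem{Heller} M. Heller, Z. Odrzyg\'o\'zd\'z, L. Pysiak and W. Sasin, Anatomy of malicious singularities, arXiv:0706.1416.

\bibitem{Stahl2} F. St\aa hl, On imprisoned curves and b-length in general relativity, arXiv:gr-qc/0006050.

\bibitem{Stahl3} F. St\aa hl, The geometry of the frame bundle over spacetime, arXiv:gr-qc/0006049.

\bibitem{FRS} G. Fournodavlos, I. Rodnianski and J. Speck, Stable big bang formation for Einstein's equations: the complete sub-critical regime, \emph{J. Amer. Math. Soc.} \textbf{36} (2023), 827--916.

\bibitem{Sachs} R. K. Sachs, Spacetime b-boundaries, \emph{Commun. Math. Phys.} \textbf{33} (1973), 215--220.

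\bibitem{FKK} V. P. Frolov, P. Krtou\v s and D. Kubiz\v n\'ak, Black holes, hidden symmetries, and complete integrability, \emph{Living Rev. Relativ.} \textbf{20} (2017), 6.

\end{thebibliography}

\end{document}
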